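\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\D}{\mathcal{D}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Rigidity of waves with horizontal vorticity]{Rigidity of three-dimensional water waves with horizontal vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

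\begin{abstract}
Steady gravity water waves with nonzero constant vorticity are known to be two dimensional. We show that constancy can be replaced by a single scalar condition: that the vertical component of the vorticity vanishes. The magnitude and the horizontal direction of the vorticity may vary arbitrarily. For smooth bounded waves satisfying the Taylor sign condition, we prove that horizontal vorticity forces the flow to be two dimensional whenever the Bernoulli function is uniformly monotone in depth. For real-analytic waves no monotonicity is needed, and the flow must be irrotational, two dimensional, or axisymmetric. No smallness, periodicity, symmetry, or decay is assumed. In particular, the vertical vorticity of an analytic, rotational, genuinely three-dimensional doubly periodic wave takes both signs.
\end{abstract}

\maketitle

\section{Introduction}

Waves at sea usually travel on a current whose speed and direction change with depth. The vorticity of such a current is horizontal, and it remains so beneath a planar wave riding on a unidirectional current. There is a mature existence theory for these planar waves, at large amplitude and with general vorticity; see \cite{CS} and the survey \cite{survey}.

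Much less is known in three dimensions. Doubly periodic irrotational gravity waves were constructed by Iooss and Plotnikov \cite{IP}. With surface tension, rotational waves have been found on Beltrami flows \cite{LSW,HTW}, with small vorticity \cite{SVW}, and very recently on monotone shear flows in a Diophantine direction \cite{NWW}. An obstruction to symmetric bifurcation from shear flows is studied in \cite{SVWW}.

On the side of rigidity, a series of papers shows that nonzero \emph{constant} vorticity is incompatible with three-dimensional motion. This began with Constantin and Kartashova \cite{CK} and Constantin \cite{Con}, and Wahl\'en \cite{Wah} proved it for arbitrary bounded steady gravity waves. There are versions for time-dependent waves \cite{Mar} and for capillary drops \cite{BLL}. Chen, Fan, Walsh, and Wheeler \cite{CFWW}, whose paper is our starting point, treat internal waves with parallel constant vorticities. The proofs in \cite{Wah,CFWW} first show that the vorticity is horizontal. The vorticity equation then says that the velocity is invariant in one fixed horizontal direction, and the remaining work is to transfer this invariance to the free boundary.

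These theorems leave open how much of the hypothesis is responsible for the conclusion. Here we assume only the outcome of the first step, that the vorticity is horizontal. This class contains every depth-dependent current, every planar wave, and every irrotational wave. Its vortex lines may be curved, and no direction of invariance is available at the outset. We show that a rotational gravity wave in this class is nevertheless symmetric. In linear theory it is known that a wave crossing a shear current obliquely bends the vortex lines \cite{Ell}. Our result is an exact statement of this kind at any amplitude: a three-dimensional wave must tilt them out of the horizontal.

\subsection{Formulation}
We work in a frame moving with the wave, with $z$ pointing upward. The fluid has unit density and occupies
\[
\Omega:=\{(x,y,z)\in\R^3: -h<z<\eta(x,y)\},
\]
with free surface $S:=\{z=\eta(x,y)\}$. We write $\bu=(u,v,w)$ for the velocity and $P$ for the pressure. A subscript $h$ denotes the horizontal part of a vector or an operator. With $g>0$, the equations are
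\begin{subequations}\label{problem}
\begin{align}
(\bu\cdot\nabla)\bu&=-\nabla(P+gz), & \nabla\cdot\bu&=0 &&\text{in }\Omega,\label{euler}\\
w&=\bu_h\cdot\nabla\eta, & P&=0 &&\text{on }S,\label{surface}\\
w&=0 & & &&\text{on }z=-h.\label{bed}
\end{align}
\end{subequations}
By a \emph{wave} we mean a solution of \eqref{problem} with the following properties. The profile $\eta$ is nonconstant and $\inf\eta>-h$. Both $\eta$ and $\bu$ are smooth and bounded, together with their derivatives of each order. Finally, the Taylor sign condition holds:
\be\label{taylor}
a:=-P_z|_S\ge a_0>0 .
\ee
This says that surface particles accelerate downward more slowly than in free fall. It is the standard condition for well-posedness of the time-dependent problem \cite{Ebin,Lind}. A wave is \emph{analytic} if $\eta$ is real analytic and $\bu$ is real analytic on $\Omega\cup S$. It is \emph{two dimensional} if, after a rotation about the $z$-axis, $\eta$, $\bu$, and $P$ are independent of $y$ and $v$ is constant.

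The vorticity $\bo=(\omega_1,\omega_2,\omega_3):=\nabla\times\bu$ and the Bernoulli function $H:=\frac12|\bu|^2+P+gz$ satisfy
\be\label{vorticity}
\nabla H=\bu\times\bo,\qquad [\bu,\bo]:=(\bu\cdot\nabla)\bo-(\bo\cdot\nabla)\bu=0 .
\ee
We say that the vorticity is \emph{horizontal} if $\omega_3=v_x-u_y\equiv0$. In that case \eqref{vorticity} gives
\be\label{horizontal}
\nabla_hH=w\,(-\omega_2,\omega_1),\qquad H_z=u\omega_2-v\omega_1,\qquad \bo\cdot\nabla w=0 .
\ee

\subsection{Main results}
We begin with a constraint on the vortex lines: they cannot cross the free surface.

\begin{theorem}\label{thm tangent}
If a wave has horizontal vorticity, then $\bo$ is tangent to $S$, and $H$ is equal to a constant $H_0$ on $S$.
\end{theorem}

For constant vorticity, this already says that $\eta$ is a function of one variable. In general it says only that the vortex lines on $S$ run along the contours of $\eta$. The main theorem determines the shape of these contours and of the flow beneath them.

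\begin{theorem}[Rigidity]\label{thm main}
Consider a wave with horizontal vorticity.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\inf_\Omega|H_z|>0$, then the wave is two dimensional.
\item If the wave is analytic, then it is irrotational, or two dimensional, or axisymmetric without swirl about a vertical line.
\end{enumerate}
\end{theorem}

By \eqref{horizontal}, the hypothesis in (a) says that $\bu_h$ and $\bo_h$ are uniformly transverse. For a planar wave it means that the vorticity and the horizontal velocity stay away from zero. Part (b) allows critical layers, stagnation points, and zeros of the vorticity of any order. The irrotational alternative is to be expected in view of \cite{IP}. Wahl\'en's theorem for constant vorticity needs less regularity and does not assume \eqref{taylor}, so it is not formally a special case of ours.

\begin{corollary}\label{cor}
Suppose that an analytic doubly periodic wave is neither irrotational nor two dimensional. Then $\omega_3$ takes both signs on the plane $z=z_0$ for every $z_0\in(-h,\min\eta)$ outside a discrete subset of this interval.
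\end{corollary}

Theorem~\ref{thm main} belongs to the family of symmetry results for steady Euler flows that includes the planar theorem of Hamel and Nadirashvili \cite{HN}. In three dimensions some structural hypothesis is needed, as the counterexamples to Grad's conjecture show \cite{GLT,Lan}. Peralta-Salas and Slobodeanu \cite{PS} obtain symmetry when the pressure is constant along streamlines. Horizontal vorticity is the hypothesis of a recent Liouville theorem of Wang and Zhang \cite{WZ} for decaying steady Navier--Stokes flows in $\R^3$. For the Euler equations it does not imply symmetry locally. Indeed, for any holomorphic $f$ and real $\phi$,
\[
u-iv=e^{i\phi(z)}f(x+iy),\qquad w=0,\qquad P=-\tfrac12|f|^2-gz
\]
solves \eqref{euler} with $\omega_3=0$. Our proof uses both the free surface and the boundedness of the wave.

The argument has three stages. Theorem~\ref{thm tangent} follows from the transport equation for the helicity density $\bu\cdot\bo$ on $S$. Next we use streamlines and vortex lines as coordinates on $S$, as in Arnold's structure theorem \cite{AK}. The helicity density turns out to be constant on each surface streamline, and it enters as a spectral parameter in a Riccati equation for $H_z$. A compatibility condition forces the solution to depend algebraically on this parameter. We borrow from finite-gap theory \cite{DMN} the idea of studying such a solution at the points at infinity of its Riemann surface. This shows that the curve is a conic, and the resulting explicit solutions cannot reach the trough of a wave. Hence the vortex lines in a piece of $S$ are parallel lines or concentric circles. Finally, the symmetry is carried into the bulk by unique continuation for a scalar equation of mixed type.

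\section{Tangency of the vorticity}

In this section a bar denotes the trace on $S$, regarded as a function of $(x,y)$.

\begin{proof}[Proof of Theorem~\ref{thm tangent}]
Put $N:=\bar\bo_h\cdot\nabla\eta$. From \eqref{horizontal} and the kinematic condition,
\be\label{trace H}
\nabla\bar H=\overline{\nabla_hH}+\overline{H_z}\,\nabla\eta=N\,(-\bar v,\bar u).
\ee
In particular $\nabla\cdot(N\bar\bu_h)=0$ in $\R^2$. Let $\mathfrak h:=\bu\cdot\bo$. Since $\bo\cdot\nabla H=0$ and $\bo\cdot\nabla z=0$,
\be\label{helicity}
\bu\cdot\nabla\mathfrak h=\bo\cdot\nabla\big(\tfrac12|\bu|^2-P-gz\big)=-2\,\bo\cdot\nabla P .
\ee
On $S$ we have $\nabla_hP=a\nabla\eta$, so that $\bar\bu_h\cdot\nabla\bar{\mathfrak h}=-2aN$. Therefore
\[
\nabla\cdot(\bar{\mathfrak h}N\bar\bu_h)=-2aN^2\qquad\text{in }\R^2 .
\]
Multiply by $\varphi^2$, where $\varphi$ is Lipschitz with compact support, and integrate. By \eqref{taylor} and the Cauchy--Schwarz inequality,
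\[
a_0\|\varphi N\|_{L^2}\le\|\bar{\mathfrak h}\bar\bu_h\|_{L^\infty}\|\nabla\varphi\|_{L^2}.
\]
Take the usual logarithmic cutoff, equal to $1$ on the disk of radius $R$ and to $0$ outside the disk of radius $R^2$. Then $\|\nabla\varphi\|_{L^2}^2=2\pi/\log R\to0$. Thus $N\equiv0$, and $\bar H$ is constant by \eqref{trace H}.
\end{proof}

We shall also need to know that some surface particle moves vertically.

\begin{lemma}\label{lem w}
If a wave has horizontal vorticity, then $w\not\equiv0$ on $S$.
\end{lemma}

\begin{proof}
Suppose that $\bar w\equiv0$. Then $\nabla_hw$ is parallel to $\nabla\eta$ on $S$, and
\[
\bar v_x-\bar u_y=v_z\eta_x-u_z\eta_y=(w_y\eta_x-w_x\eta_y)-N=0 .
\]
Hence $\bar\bu_h=\nabla\xi$ for a smooth function $\xi$ on $\R^2$. By Theorem~\ref{thm tangent}, $|\nabla\xi|^2=2(H_0-g\eta)$, and so
\[
\nabla\xi\cdot\nabla|\nabla\xi|^2=-2g\bar w=0 .
\]
Aronsson \cite{Aro} proved that every $C^2$ solution of this equation in the whole plane is affine. Thus $\eta$ is constant, which is excluded.
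\end{proof}

\section{Rigidity of the free surface}\label{sec surface}

Throughout this section we consider a wave with horizontal vorticity that either satisfies the hypothesis of Theorem~\ref{thm main}(a), or is analytic and not irrotational. Our aim is Proposition~\ref{prop killing}, which says that the flow is symmetric on an open piece of $S$.

The vorticity may vanish on $S$, so we first normalize it. Let $k\ge1$ be the least integer with $\partial_z^kH\not\equiv0$ on $S$. In case (a), $k=1$. In the analytic case $k$ is finite: otherwise $H$ would be constant, \eqref{horizontal} would give $w\bo\equiv0$, and Lemma~\ref{lem w} would force $\bo\equiv0$. Write $H-H_0=(z-\eta)^k\tilde H$ with $\tilde H$ smooth, and let $S_*:=S\cap\{\tilde H\ne0\}$. This set is all of $S$ in case (a), and it is dense in the analytic case. The flow of $\bu$ preserves $S$ and $H$, hence also $S_*$. Near $S_*$ set $s:=(z-\eta)|\tilde H|^{1/k}$. Then
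\be\label{s}
H=H_0\pm s^k,\qquad \bu\cdot\nabla s=0,\qquad 0<s_z\le C\ \text{ on }S_* .
\ee
We regard $H$ as a function of $s$ and put $\sigma:=H'(0)$. Note that $\sigma=0$ only if $k\ge2$, and hence only in the analytic case. Where $w\neq0$, define $\bY:=(s_y,-s_x,0)/w$. By \eqref{vorticity}, \eqref{horizontal}, and \eqref{s},
\be\label{Y}
\bu\times\bY=\nabla s,\qquad \bo=H'(s)\bY,\qquad [\bu,\bY]=0,\qquad \bY\cdot\nabla w=0 .
\ee
The last two identities hold first for $s\ne0$, and then on $S$ by continuity.

By Lemma~\ref{lem w} there is a point of $S_*$ at which $w\ne0$. Take an integral curve of $\bY$ through it, with parameter $\tau$ in a compact interval $I\ni0$. Let $\bX(t,\tau)\in S_*$ be its image under the flow of $\bu$, which is defined for all $t\in\R$. Let $J$ be the largest open interval containing $0$ on which $w(\bX(t,0))\ne0$. As long as $w\neq0$ on the transported curve, \eqref{Y} gives $\bX_\tau=\bY$, so that $z$ and $w=\partial_tz$ do not depend on $\tau$. By continuity this persists for all $t\in J$. Identifying horizontal vectors with complex numbers, we thus have
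\[
\bX=(\zeta(t,\tau),Z(t)),\qquad \zeta_t=\bu_h,\qquad \zeta_\tau=\bY_h,\qquad \dot Z=w\qquad\text{on }J\times I,
\]
where a dot denotes $\partial_t$. The quantities
\[
q^2:=|\bu|^2=2(H_0-gZ),\qquad A:=|\bu_h|^2=q^2-w^2,\qquad a=g+\dot w
\]
depend only on $t$. The kinematic condition gives $A\ge q^2/(1+\|\nabla\eta\|_{L^\infty}^2)>0$. We set
\be\label{lambda}
\beta:=\frac{\dot w}{w},\qquad \lambda:=\frac{\dot A}{2A}=-\frac{aw}{A}\ne0 .
\ee
The function $Z$ is bounded and strictly monotone on $J$. We call the end of $J$ at which $Z$ approaches its infimum the \emph{lower end}; it may be finite or infinite. Then
\be\label{ends}
\liminf|w|=0\text{ at both ends of }J,\qquad \liminf q>0\text{ and }\liminf A>0\text{ at the lower end}.
\ee

Our unknowns are
\[
b:=\bu\cdot\bY,\qquad c:=s_z=uY_2-vY_1,\qquad \theta:=\arg\zeta_t .
\]
By \eqref{s}, the function $c=s_z\circ\bX$ is smooth, positive, and bounded on all of $\R\times I$.

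\begin{lemma}\label{lem system}
The function $b$ depends only on $\tau$. There are smooth functions $\alpha,\mu$ on $J$, analytic if the wave is, such that
\begin{gather}
q^2\alpha=w^2\mu-\sigma w,\label{alpha mu}\\
\dot c=F(t,b,c):=-\mu c^2-\beta c-\alpha b^2 .\label{riccati}
\end{gather}
Moreover,
\be\label{theta}
\theta_t=-\frac{\lambda b}{c},\qquad \theta_\tau=-B,\qquad\text{where}\quad B:=\frac1A\Big(\lambda c-\dot c+\frac{\lambda b^2}{c}\Big),
\ee
and consequently
\be\label{compatibility}
\lambda\,\partial_\tau(b/c)=\partial_tB .
\ee
\end{lemma}

\begin{proof}
As in \eqref{helicity}, $\dot b=-2\bY\cdot\nabla P$. This vanishes because $\bY$ is tangent to $S$.

The functions $s$ and $z$ are independent first integrals of $\bY$, so locally $w=W(s,z)$. On the surface, $\gamma:=W_s$ and $W_z=\beta$ are functions of $t$. Using \eqref{horizontal}, we find there that
\be\label{gradients}
\nabla_hw=\gamma\nabla_hs,\qquad w_z=\beta+\gamma c,\qquad
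\partial_z\bu_h=\nabla_hw+(\omega_2,-\omega_1)=\Big(\gamma-\frac\sigma w\Big)\nabla_hs .
\ee
Also $|\nabla_hs|^2=w^2|\bY|^2=w^2(b^2+c^2)/A$. Differentiating $\bu\cdot\nabla s=0$ in $z$ gives $\dot c=-\partial_z\bu_h\cdot\nabla_hs-w_zc$. This is \eqref{riccati} with
\[
\alpha:=\frac{\gamma w^2-\sigma w}{A},\qquad \mu:=\alpha+\gamma,
\]
and eliminating $\gamma$ gives \eqref{alpha mu}.

Finally, $\zeta_t=\sqrt A\,e^{i\theta}$ and $\zeta_\tau=(b+ic)\zeta_t/A$. The identity $\zeta_{t\tau}=\zeta_{\tau t}$ therefore reads
\[
iA\theta_\tau=i\dot c+(b+ic)(i\theta_t-\lambda).
\]
Its real and imaginary parts are \eqref{theta}.
\end{proof}

Boundedness of the wave rules out the degenerate forms of the Riccati equation.

\begin{lemma}\label{lem monotone}
For no $\tau$ is $wc$ a monotone function on $J$. Moreover, $\alpha\mu\not\equiv0$ on $J$.
\end{lemma}

\begin{proof}
The function $wc$ has no zeros in $J$, and by \eqref{ends} it tends to zero along sequences approaching either end. This proves the first claim. By \eqref{riccati},
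\be\label{wc}
\partial_t(wc)=-w\,\Xi,\qquad \Xi:=\mu c^2+\alpha b^2 .
\ee
Suppose that $\alpha\mu\equiv0$. If $\sigma=0$, then \eqref{alpha mu} gives $\alpha\equiv\mu\equiv0$. If $\sigma\ne0$, it shows that $\alpha$ and $\mu$ have no common zero, so by connectedness one of them vanishes identically. When $\mu\equiv0$ we get $\partial_t(wc)=\sigma w^2b^2/q^2$, and when $\alpha\equiv0$ we get $\partial_t(wc)=-\sigma c^2$. Both contradict the first claim.
\end{proof}

The pair \eqref{riccati}, \eqref{compatibility} is overdetermined. We next eliminate the derivatives from it, keeping track of the leading coefficient only.

\begin{lemma}\label{lem polynomial}
There is a polynomial $\mathcal R(t,b,c)$ in $(b,c)$, with coefficients smooth in $t\in J$, such that $\mathcal R(t,b(\tau),c(t,\tau))=0$ on $J\times I$ and
\[
\mathcal R=-\frac{24\mu^5}{A\lambda}\,c^9+\text{terms of lower degree in }c .
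\]
\end{lemma}

\begin{proof}
Along solutions of \eqref{riccati}, differentiation in $t$ acts on functions of $(t,b,c)$ as $\D:=\partial_t+F\partial_c$. It sends a leading term $pc^j$ to $-j\mu pc^{j+1}$. Replacing $\dot c$ by $F$, we view $B$ as such a function, with leading term $\mu c^2/A$ and at most a simple pole at $c=0$. Then \eqref{compatibility} becomes
\[
b\,c_\tau=b'c+\Pi,\qquad \Pi:=-\frac{c^2}{\lambda}\D B=\frac{2\mu^2}{A\lambda}c^5+\cdots,
\]
where $\Pi$ is a polynomial in $(b,c)$. Differentiate in $t$ and use $c_{\tau t}=F_cc_\tau+F_bb'$. Since $cF_c+bF_b-F=-\Xi$, the result is
\[
b'\,\Xi=Q,\qquad Q:=F_c\Pi-\D\Pi=\frac{6\mu^3}{A\lambda}c^6+\cdots .
\]
One more differentiation gives $b'\,\D\Xi=\D Q$. Hence $\mathcal R:=\Xi\,\D Q-Q\,\D\Xi$ vanishes on the solution. Its leading coefficient is $-4\mu^2$ times that of $Q$.
\end{proof}

If $b$ is not constant, this lemma makes $c$ an algebraic function of $b$. There are very few possibilities.

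\begin{lemma}\label{lem conic}
Suppose that $b$ is not constant. After passing to a subinterval of $I$, we have
\[
c=c_0(t)+c_1(t)\,r(\tau),\qquad r^2=b^2+d\qquad\text{on }J\times I .
\]
Here $d$ is a constant, and $r$ is complex valued, smooth, injective, and nowhere zero. The functions $c_0$ and $c_1$ are smooth and bounded, $c_0$ and $c_1^2$ are real, and $c_1$ has no zeros. They satisfy
\be\label{c0c1}
\alpha=-\mu c_1^2,\qquad \dot c_1=-(2\mu c_0+\beta)c_1,\qquad \dot c_0=-\mu(c_0^2+dc_1^2)-\beta c_0\qquad\text{on }J.
\ee
\end{lemma}

\begin{proof}
Shrink $I$ so that $bb'\ne0$. Let $J_0$ be a component of $\{\alpha\mu\ne0\}$, and fix $t_0\in J_0$.

\textbf{Step 1: continuation in $b$.}
After shrinking $I$ again, the points $(b(\tau),c(t_0,\tau))$ form an arc of regular points on one irreducible component of the complex curve $\mathcal R(t_0,b,c)=0$. Let $\mathcal X$ be the compact connected Riemann surface of this component, with meromorphic coordinate functions $b$ and $c_*$. Let $\mathcal X^\circ$ be the complement of the poles of $b$. The leading coefficient of $\mathcal R$ does not depend on $b$, so $c_*$ is holomorphic on $\mathcal X^\circ$. Solve the linear system
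\[
\dot n_1=-\beta n_1-\alpha b^2n_2,\qquad \dot n_2=\mu n_1,\qquad (n_1,n_2)|_{t=t_0}=(c_*,1).
\]
The functions $n_1,n_2$ are smooth in $t$, holomorphic on $\mathcal X^\circ$, and have no common zero. On the arc, $n_1/n_2=c$ by \eqref{riccati}. The holomorphic function $n_2^9\,\mathcal R(t,b,n_1/n_2)$ therefore vanishes on the arc, and hence on $\mathcal X^\circ$. For $t\in J_0$ it follows that any zero of $n_2$ would be a zero of $n_1$. Thus $c:=n_1/n_2$ is holomorphic on $\mathcal X^\circ$ and solves \eqref{riccati} there. As a root of $\mathcal R$, it grows at most like a power of $|b|$, locally uniformly in $t\in J_0$.

\textbf{Step 2: the points at infinity.}
Near a pole of $b$, we can therefore expand $c$ in a convergent series of descending fractional powers of $b$. By Cauchy's formula the coefficients are smooth in $t\in J_0$, and the series can be differentiated termwise. Call the largest exponent whose coefficient does not vanish identically the \emph{order} of the series. Differentiation in $t$ does not raise it.

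If $c$ had order greater than $1$, nothing in \eqref{riccati} could balance $\mu c^2$. So $c=c_1b+e$, where $e$ has order less than $1$ and $\mu c_1^2=-\alpha\neq0$. Define $c_0:=-(\dot c_1/c_1+\beta)/(2\mu)$. Then \eqref{riccati} becomes
\[
2\mu c_1b\,(e-c_0)=-\dot e-\beta e-\mu e^2 .
\]
If $e$ had order $\nu\in(0,1)$, the left side would have order $1+\nu$ and the right side order at most $2\nu$. Hence $e$ is bounded, and then so is $b(e-c_0)$. It follows that
\[
(c-c_0)^2-c_1^2b^2=2c_1b(e-c_0)+(e-c_0)^2
\]
is bounded near the pole. The functions $c_1^2=-\alpha/\mu$ and $c_0$ are real, and they are the same at every pole. For fixed $t$, the left side is thus holomorphic on all of $\mathcal X$, and so it is a constant $c_1^2d(t)$.

\textbf{Step 3: the equations on $J_0$.}
Fix a smooth square root $c_1$ of $-\alpha/\mu$, and set $r:=(c-c_0)/c_1$ on $J_0\times I$. Then $r^2=b^2+d$. Substituting into \eqref{riccati} gives
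\[
c_1\dot r=-\dot c_0-\mu(c_0^2+dc_1^2)-\beta c_0 .
\]
So $\dot r$ is independent of $\tau$, as is $2r\dot r=\dot d$. Since $r$ is not independent of $\tau$, we conclude that $\dot r=\dot d=0$. This proves \eqref{c0c1} on $J_0$. The function $r$ is injective because $b^2$ is, and we shrink $I$ so that $r\ne0$.

\textbf{Step 4: extension to $J$.}
Solving $c(t,\tau_j)=c_0+c_1r(\tau_j)$ for two values $\tau_1\ne\tau_2$ extends $c_0$ and $c_1$ to bounded smooth functions on $\R$. If the wave is analytic, all the identities extend from $J_0$ to $J$, and $c_1\ne0$ there because it solves a linear equation. Otherwise $\sigma\ne0$, and we claim that $J_0=J$. At an endpoint of $J_0$ lying in $J$, the linear equation would give $c_1\ne0$. Then $\alpha\mu=0$ and $\alpha=-\mu c_1^2$ would force $\alpha=\mu=0$, contradicting \eqref{alpha mu}.
\end{proof}

It remains to show that these special solutions do not occur on a wave.

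\begin{lemma}\label{lem b}
The function $b$ is constant.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem conic}. Put
\[
\rho:=\frac{c_0}{c_1},\qquad M:=\frac{\lambda}{Ac_1}\neq0,\qquad B_1:=\frac{\lambda c_1-\dot c_1}{A}+M .
\]
The function $\rho$ takes values in one of the lines $\R$, $i\R$. By \eqref{c0c1}, $\dot\rho=\mu c_1(\rho^2-d)$, and therefore
\be\label{kappa}
\kappa:=wc_1(\rho^2-d)\quad\text{is constant on }J .
\ee
Since $c=c_1(r+\rho)$ and $b^2=r^2-d$, we have
\[
B=B_1r+B_0+\frac{M(\rho^2-d)}{r+\rho}
\]
for some function $B_0(t)$. Write $b'/r=G(r)$. Using $rr'=bb'$, we can express \eqref{compatibility} as
\be\label{rational}
AM\,\frac{G(r)(\rho r+d)}{(r+\rho)^2}=\dot B_1r+\dot B_0+\frac{\partial_t[M(\rho^2-d)]}{r+\rho}-\frac{M(\rho^2-d)\dot\rho}{(r+\rho)^2}.
\ee

\textbf{Case 1: $\kappa\ne0$.}
Since $c_1$ is bounded, \eqref{ends} and \eqref{kappa} show that $\rho$ is unbounded near both ends of $J$. Taking $t$ with $\rho(t)\ne0$ in \eqref{rational}, we see that $G$ is a rational function with $G(r)=O(r^2)$ at infinity. For every $t$, then, \eqref{rational} is an identity between rational functions of $r$. As $\rho^2\ne d$, it shows that $G$ is regular at $r=-\rho(t)$. Let $\Gamma(\rho):=G(-\rho)$. Comparing the coefficients of $(r+\rho)^{-2}$ and $(r+\rho)^{-1}$ gives
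\be\label{poles}
\dot\rho=A\,\Gamma(\rho),\qquad \frac{\dot M}{M}=A\,\Gamma'(\rho)-\frac{\rho\dot\rho}{\rho^2-d}.
\ee
Because $\rho$ is not constant, uniqueness for the first equation implies that $\dot\rho$ never vanishes. So $\rho$ traverses its line monotonically from one end to the other. The second equation says that $M^2(\rho^2-d)/\Gamma(\rho)^2$ is a nonzero constant. On the other hand, by \eqref{lambda} and \eqref{kappa},
\[
M=-\frac{a\kappa}{A^2c_1^2(\rho^2-d)} .
\]
Near the lower end of $J$, both $a$ and $A$ lie between positive constants, while $|\rho|\to\infty$. Consequently
\be\label{comparable}
c_0^2=|c_1\rho|^2\ \text{ is comparable to }\ |\rho/\Gamma(\rho)|\quad\text{near the lower end}.
\ee
Write $\Gamma(\rho)\sim\Gamma_0\rho^j$ at infinity, with $\Gamma_0\ne0$ and $j\le2$. Since $c_0$ is bounded, \eqref{comparable} gives $j\ge1$. The real quantity $\dot\rho/(A\rho)=\Gamma(\rho)/\rho$ has opposite signs near the two ends of $J$, so $j\ne1$. Thus $j=2$. The first equation in \eqref{poles} now shows that the lower end is a finite time $t_*$. By \eqref{comparable}, both $c_0$ and $c_1=c_0/\rho$ tend to zero there. Hence $c(t_*,\tau)=0$, contradicting \eqref{s}.

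\textbf{Case 2: $\kappa=0$.}
Now $\rho$ is a constant with $\rho^2=d$. From \eqref{c0c1} and \eqref{alpha mu},
\[
\Xi=2\mu c_0c,\qquad \mu\,(w^2+q^2c_1^2)=\sigma w .
\]
If $\sigma\ne0$, then $\mu$ has no zeros in $J$, and $c_0=\rho c_1$ does not change sign. By \eqref{wc}, $wc$ is monotone, contradicting Lemma~\ref{lem monotone}.

If $\sigma=0$, the wave is analytic. Since $\mu\not\equiv0$, we have $c_1=iw/q$ on $J$, after changing the signs of $c_1$ and $r$ if necessary. Using \eqref{lambda}, $\dot q=-gw/q$, and $a-\dot w=g$, we compute
\[
AM=\frac{iaq}{A},\qquad B_1=\frac iA\Big(\frac aq-\frac{\dot w}{q}-\frac{gw^2}{q^3}\Big)=\frac{ig}{q^3}.
\]
Divide \eqref{rational} by $AM$. The left side becomes independent of $t$, and the right side is affine in $r$. Therefore
\[
\frac{\dot B_1}{AM}=\frac{3g^2Aw}{aq^6}
\]
is constant on $J$. It is nonzero, but by \eqref{taylor} and \eqref{ends} it tends to zero along a sequence approaching the lower end. This is again a contradiction.
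\end{proof}

By a \emph{horizontal Killing field} we mean a vector field $\bK=(i\nu\zeta+\zeta_0,0)$, where $\zeta=x+iy$, $\nu\in\R$, and $\zeta_0\in\mathbb C$. It generates horizontal translations if $\nu=0$, and rotations about a vertical line otherwise. Let $S_1$ be the image under $\bX$ of the interior of $J\times I$. This is an open subset of $S$.

\begin{proposition}\label{prop killing}
The function $c$ depends only on $t\in J$, and there is a nonzero horizontal Killing field $\bK$ such that
\[
\bY=\bK,\qquad [\bK,\bu]=0,\qquad \bu\cdot\bK=b\qquad\text{on }S_1 .
\]
\end{proposition}

\begin{proof}
Choose $t$ with $\mu(t)\ne0$. By Lemmas~\ref{lem polynomial} and \ref{lem b}, $c(t,\cdot)$ takes finitely many values, and so it is constant. By \eqref{riccati} the same holds for every $t\in J$. Then \eqref{theta} and \eqref{compatibility} show that $\theta_\tau$ is a constant $\nu$. Hence $\zeta_{t\tau}=i\nu\zeta_t$ and $\zeta_{\tau\tau}=i\nu\zeta_\tau$, so that $\zeta_\tau-i\nu\zeta$ is constant. This says that $\bY=\bK$ on $S_1$. The bracket of two fields tangent to $S$ depends only on their restrictions to $S$, so $[\bK,\bu]=[\bY,\bu]=0$ there.
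\end{proof}

\section{Rigidity in the bulk}

We now extend the symmetry from $S_1$ to the whole fluid. The last identity in \eqref{horizontal} can be written $u_zw_y-v_zw_x=0$. Wherever $\partial_z\bu_h\ne0$, there is thus a smooth function $\chi$ with
\[
\nabla_hw=\chi\,\partial_z\bu_h .
\]
With $\bK$ and $b$ as in Proposition~\ref{prop killing}, set $m:=\bu\cdot\bK-b$ and $\bff:=[\bK,\bu]$. The matrix $\nabla_h\bu_h$ is symmetric and $\nabla_h\bK_h$ is antisymmetric, so $\bff_h=\nabla_hm$. Also $f_3=\bK\cdot\nabla w=\chi m_z$. Since $\bff$ is divergence free,
\be\label{mixed}
\bff=(\nabla_hm,\chi m_z),\qquad \Delta_hm+\partial_z(\chi m_z)=0\qquad\text{wherever }\partial_z\bu_h\ne0 .
\ee
On $S_1$ we have $m=0$, $\nabla_hm=\bff_h=0$, and $\nabla\eta\ne0$. Hence
\be\label{cauchy}
m=0,\qquad \nabla m=0\qquad\text{on }S_1 .
\ee

\begin{proof}[Proof of Theorem~\ref{thm main}\,{\rm(b)}]
Assume that the wave is not irrotational. By Lemma~\ref{lem monotone} and \eqref{wc}, neither of the analytic functions $\alpha$ and $\Xi$ vanishes identically on $J$. Choose a point of $S_1$ where both are nonzero. There \eqref{gradients} gives $\partial_z\bu_h=(A\alpha/w^2)\nabla_hs\ne0$ and
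\[
|\nabla_hs|^2+\chi s_z^2=\frac{w^2}{A\alpha}\,\Xi\ne0 .
\]
So $S$ is noncharacteristic for \eqref{mixed} at this point. By \eqref{cauchy} and analyticity, $m$ and $\bff$ vanish nearby, and hence throughout $\Omega$. Likewise $\bK_h\cdot\nabla\eta\equiv0$. Differentiating \eqref{euler} along $\bK$ shows that $\bK\cdot\nabla P$ is constant, and it vanishes on $S$. The wave is therefore invariant under the flow of $\bK$, and $\bu\cdot\bK$ is constant. If $\bK$ is a translation, the wave is two dimensional. If $\bK$ is a rotation, evaluating on the axis gives $\bu\cdot\bK\equiv0$, so there is no swirl.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A nonconstant doubly periodic profile is not axisymmetric, so $\omega_3\not\equiv0$ by Theorem~\ref{thm main}(b). By analyticity, the levels $z_0\in(-h,\min\eta)$ on which $\omega_3$ vanishes identically form a discrete set. On each level, $\omega_3=v_x-u_y$ has mean zero.
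\end{proof}

For the rest of this section assume that $\inf|H_z|>0$. The function $H$ is constant on $S$, and also on the bed by \eqref{horizontal}. Its level sets, which we call \emph{leaves}, are therefore graphs over $\R^2$ that foliate $\overline\Omega$. On each leaf, $\bu$ and $\bo$ are complete, commuting, pointwise independent tangent fields. Their joint flow is consequently transitive, and so
\be\label{transitive}
\text{in each leaf, every streamline meets every vortex line.}
\ee

Here $\bY=\pm\bo$, so the interval $I$ in Section~\ref{sec surface} can be taken arbitrarily large, and Proposition~\ref{prop killing} holds with $I=\R$. If $\bK$ were a rotation, the nowhere vanishing planar field $\bo_h(x,y,\eta(x,y))$ would have a closed orbit, which is impossible. We may thus assume that $\bK$ is parallel to the $y$-axis. Up to a constant factor, $\bff=\partial_y\bu$ and $m=v-V$ for a constant $V$.

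Say that the flow is \emph{planar} on a set if $\partial_y\bu=0$, $v=V$, and $\nabla v=0$ there. On such a set $\omega_1=0$, $H_y=0$, and $H_z=u\omega_2$. In particular $|u|$ and $|\omega_2|$ are bounded away from zero. Suppose that a leaf $\Sigma$ is given by $z=\psi(x)$ for $x$ near $x_0$. A \emph{tube under $\Sigma$} is a subset of $\Omega$ of the form
\[
T=\{|x-x_0|<\varepsilon,\ y\in\R,\ \psi(x)-\varepsilon<z<\psi(x)\}.
\]

We use two classical results.
\begin{itemize}
\item \emph{Calder\'on's theorem} \cite{Cal}, \cite[Chapter 28]{Hor}. Let $L$ be a scalar operator of order $n$ with smooth real coefficients and principal symbol $p$. Let $\boldsymbol n$ be normal to a smooth hypersurface at a given point. Assume that there $p(\boldsymbol n)\ne0$, and that $\varsigma\mapsto p(\xi+\varsigma\boldsymbol n)$ has simple roots for each real $\xi$ not parallel to $\boldsymbol n$. If a smooth $f$ satisfies $|Lf|\le C\sum_{j<n}|\nabla^jf|$ and vanishes on one side of the hypersurface, then it vanishes near the point. The function $f$ may be vector valued, since the underlying Carleman estimate applies to each component. For second-order elliptic equations, this gives the usual unique continuation from Cauchy data.
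\item \emph{Bony's theorem} \cite{Bony}. Let $E$ be a relatively closed subset of an open set. Suppose that, whenever an open ball disjoint from $E$ touches $E$, a given Lipschitz vector field is tangent to the ball at the points of contact. Then $E$ is invariant under the flow of that field.
\end{itemize}

\begin{lemma}\label{lem spread}
If the flow is planar in a tube $T$ under a leaf $\Sigma$, then it is planar between $\Sigma$ and some lower leaf.
\end{lemma}

\begin{proof}
Differentiate the vorticity equation in $y$ and take the curl. For $\bff=\partial_y\bu$ this gives
\[
|(\bu\cdot\nabla)\Delta\bff|\le C\big(|\bff|+|\nabla\bff|+|\nabla^2\bff|\big).
\]
The principal symbol is $(\bu\cdot\xi)|\xi|^2$. If $\bu\cdot\boldsymbol n\ne0$, the roots in Calder\'on's theorem are one real number and a pair of nonreal conjugates. Hence a ball can touch $\operatorname{supp}\bff\cap\Omega$ from outside only at points where it is tangent to $\bu$. By Bony's theorem, $\bff$ vanishes on every streamline that meets $T$.

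Each leaf that meets $T$ contains a full line in $T$ parallel to the $y$-axis, and this is a vortex line. By \eqref{transitive}, $\bff=0$ on the union $\mathcal U$ of these leaves, which is the region between $\Sigma$ and a lower leaf. By \eqref{euler}, $P_y$ is constant on $\mathcal U$, and $P_y=-\bu\cdot\nabla v$ vanishes in $T$. So $v$ is constant along streamlines in $\mathcal U$, and $v=V$ there.
\end{proof}

It therefore suffices to cross each leaf along one line, which we are free to choose. On a wavy leaf we choose it where \eqref{mixed} is elliptic.

\begin{lemma}\label{lem cross}
Let $\Sigma$ be a leaf, and consider a maximal arc of a streamline in $\Sigma$ on which $w\ne0$. Suppose that the lines through this arc parallel to the $y$-axis lie in $\Sigma$, that the flow is planar on them, and that $\nabla\bu$ is constant along each of them. Then the flow is planar in a tube under $\Sigma$.
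\end{lemma}

\begin{proof}
Parametrize the arc by time. Since $u_x+w_z=0$ and $u_z=\omega_2+w_x$ on it,
\[
\frac{d}{dt}(uw)=(u^2+w^2)w_x+\omega_2w^2 .
\]
Let $\Lambda$ be a primitive of $\omega_2w/u$. It is bounded, because $\int|w|\,dt$ is the change in height along the arc. We have
\[
\frac{d}{dt}\big(uwe^{-\Lambda}\big)=(u^2+w^2)\,w_x\,e^{-\Lambda}.
\]
As in Lemma~\ref{lem monotone}, $uwe^{-\Lambda}$ is not monotone, so $w_x$ takes both signs. Since $\omega_2$ has one sign, there is a point with $\omega_2w_x>0$. At this point $\chi=w_x/(\omega_2+w_x)>0$.

The same values are taken on the whole line through the point. The derivatives of $\bu$ are bounded, so $\chi$ is smooth and positive on the closure of a tube under $\Sigma$. There $v-V$ solves the elliptic equation \eqref{mixed} with zero Cauchy data on $\Sigma$, and so it vanishes. The first identity in \eqref{mixed} then gives $\partial_y\bu=0$.
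\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}\,{\rm(a)}]
By Proposition~\ref{prop killing} and \eqref{cauchy}, the flow is planar on $S_1$. By \eqref{gradients} and incompressibility, $\nabla\bu$ depends only on $t$ there. Lemmas~\ref{lem cross} and \ref{lem spread} thus show that the flow is planar between $S$ and some lower leaf. Let $\Sigma$ be the lowest leaf above which it is planar, and suppose that $\Sigma$ is not the bed. By continuity, the flow is planar on $\Sigma$, and both $\Sigma$ and all derivatives of $\bu$ on it are independent of $y$. If $w\not\equiv0$ on $\Sigma$, the same two lemmas contradict the choice of $\Sigma$. So $w\equiv0$ on $\Sigma$, and by \eqref{horizontal} $\Sigma$ is a plane $z=z_*$. We shall cross it where \eqref{mixed} is hyperbolic.

Above $\Sigma$, the vorticity equation gives $\Delta w=-\partial_x\omega_2=(\partial_z\omega_2/u)\,w$. If $u$ were constant on $\Sigma$, then $w=w_z=0$ there, and unique continuation would contradict Lemma~\ref{lem w}. So $u|_\Sigma$ is a bounded nonconstant function of $x$, and $u_{xx}$ takes both signs. On $\Sigma$ we have $u_z=\omega_2\ne0$, $\chi=0$, and $\chi_z=-u_{xx}/\omega_2$. Choose $x_0$ at which $\chi_z>0$.

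Put $\ell:=z_*-z$ and $\Theta:=-\chi$. There are $\varepsilon,\delta>0$ such that, for $|x-x_0|\le\varepsilon$ and $0\le\ell\le\varepsilon$,
\[
\partial_\ell(\Theta v_\ell)=\Delta_hv,\qquad \Theta_\ell\ge\delta,\qquad \Theta\ge\delta\ell .
\]
The energy density $\mathcal E:=\Theta v_\ell^2+|\nabla_hv|^2$ vanishes at $\ell=0$ and satisfies
\[
\partial_\ell\mathcal E=2\nabla_h\cdot(v_\ell\nabla_hv)-\Theta_\ell v_\ell^2,\qquad 2|v_\ell||\nabla_hv|\le\frac{\mathcal E}{\sqrt{\delta\ell}} .
\]
For any $y_0$, its integral over the disk with center $(x_0,y_0)$ and radius $\varepsilon-2\sqrt{\ell/\delta}$ is therefore nonincreasing in $\ell$, and hence zero. So $v=V$ in a tube under $\Sigma$, and the flow is planar there by \eqref{mixed}. Lemma~\ref{lem spread} again contradicts the choice of $\Sigma$.

The flow is thus planar in all of $\Omega$. Then $P_y=0$, and $\eta_y=0$ because $H_y=0$. The wave is two dimensional.
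\end{proof}

\section{Discussion}

We close with one immediate extension and with the questions that the argument leaves open.

\subsection*{Other lower boundaries}
The proofs of Theorems~\ref{thm tangent} and \ref{thm main}(b) never use \eqref{bed}, and they use the bounds on the derivatives only on $S$. Both statements therefore hold for any connected layer of homogeneous fluid lying beneath $S$, with the symmetry asserted for $\eta$ and, in the form $[\bK,\bu]=0$ with $\bu\cdot\bK$ constant, for the flow in that layer. This covers deep water, variable bottoms, and the top layer of a multilayer fluid with a free surface. Nothing need be assumed about the layers below.

\subsection*{Internal and capillary-gravity waves}
We used the constancy of the pressure on $S$ to show that $b$ is conserved and that the speed depends only on the height. Neither conclusion is available with surface tension, or at an interface between two moving fluids. We do not know whether the theorem of \cite{CFWW}, for internal waves under a rigid lid, extends to general horizontal vorticity.

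\subsection*{The remaining hypotheses}
We have not treated waves that are neither analytic nor satisfy $\inf|H_z|>0$. One difficulty is that the vorticity of such a wave may vanish in a neighborhood of $S$, so that Section~\ref{sec surface} has no starting point. We also do not know whether \eqref{taylor} can be dropped, or whether the axisymmetric alternative in Theorem~\ref{thm main}(b) occurs. That alternative requires a stagnation point on the surface, so any analytic rotational wave with horizontal vorticity and no such point is two dimensional.

\end{document}
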